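\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Sp}{\mathcal S}
\newcommand{\Al}{\mathcal A}
\newcommand{\Id}{\mathcal I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\kk}{\mathfrak k}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem*{probA}{Problem A}
\newtheorem*{probB}{Problem B}
\newtheorem*{probC}{Problem C}

\begin{document}

\title{On Lie polynomials with finitely many values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Hall asked whether a group word with finitely many values generates a finite subgroup. For Lie algebras over infinite fields the corresponding question was answered by Stewart in 1974. We answer it over every commutative ring: if the values of a Lie polynomial span a finitely generated module, then the subalgebra they generate is a finitely generated module. In particular, a polynomial with finitely many values in a Lie ring generates a finite subring. We then show that the ideal generated by such a set of values is locally finite, and that it is finite if the ring is finitely generated and soluble. Finally, we show over every finite field that this ideal can be infinite, even when there is a marginal ideal of finite codimension.
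\end{abstract}

\maketitle

\section{Verbal submodules and subalgebras of Lie algebras}

In what follows, $K$ is a commutative ring with $1$ and $L$ is a Lie algebra over $K$. The case $K=\Z$ is that of Lie rings. Commutators are left-normed.

\begin{defi}
Let $w=w(x_1,\ldots,x_k)$ be a Lie polynomial, that is, an element of a free Lie $K$-algebra. Its {\em values} in $L$ are the elements $w(a)$ with $a\in L^k$. We write $\Sp_L(w)$ for the $K$-submodule they span, $\Al_L(w)$ for the subalgebra they generate, and $\Id_L(w)$ for the ideal they generate. These are the {\em verbal} submodule, subalgebra and ideal of $w$.
\end{defi}

When $K$ is an infinite field, the three objects coincide. Over a finite field, the first need not even be closed under brackets.

\begin{eg}\label{cross}
Let $L=\F_2^3$ with the cross product, and let
$$w=[x,y,y]+[x,y,y,y].$$
The function $\ell(u)=u\cdot u$ is linear on $L$, and $\ell([u,y])=\ell(u)\ell(y)$ whenever $u\cdot y=0$. Hence $\ell(w)=\ell([x,y])(\ell(y)+\ell(y)^2)=0$. Since $w(e_1,e_2)=e_1+e_3$ and $w(e_1,e_3)=e_1+e_2$, the space $\Sp_L(w)$ is the plane $\ker\ell$. The bracket of these two values is $e_1+e_2+e_3$, so $\Al_L(w)=L$.
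\end{eg}

Finitely many elements of a Lie algebra usually generate an infinite-dimensional subalgebra, so the following Lie version of Hall's conciseness problem has real content.

\begin{probA}
If $w$ takes finitely many values in a Lie ring $L$, must $\Al_L(w)$ be finite? If $K$ is a field and $\Sp_L(w)$ is finite-dimensional, must $\Al_L(w)$ be finite-dimensional?
\end{probA}

Our main theorem answers both questions, with no restriction on $K$, $L$ or $w$.

\begin{thm}\label{main}
If $\Sp_L(w)$ is a finitely generated $K$-module, then so is $\Al_L(w)$.
\end{thm}

\begin{cor}\label{rings}
If $w$ takes at most $m$ values in a Lie ring $L$, then $\Al_L(w)$ is finite, of order bounded in terms of $w$ and $m$.
\end{cor}

Example \ref{cross} shows that $\Sp_L(w)$ need not be invariant under derivations. We replace invariance by a universal identity of Cayley--Hamilton type. An operator on $L$ acts on $L^k$ coordinatewise.

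\begin{prop}\label{CH}
For each $D\ge1$ there are an integer $N\ge1$ and finitely many triples $(c_r,j_r,\psi_r)$, with $c_r\in\Z$, $0\le j_r<N$ and $\psi_r\in\Z[T]$, such that
$$\delta^Nw(a)=\sum_r c_r\,\delta^{j_r}w\bigl(\psi_r(\delta)a\bigr)$$
for all $K$ and $L$, every $w$ of degree at most $D$, every derivation $\delta$ of $L$ and every $a\in L^k$. In particular, $\sum_{j<N}\delta^j\Sp_L(w)$ is $\delta$-invariant.
\end{prop}

These three statements are proved in Section 2. Section 3 treats the verbal ideal, which turns out to be locally finite when there are finitely many values. Section 4 shows that it need not be finite, and in doing so answers the Lie version of Hall's question on marginal subgroups.

Hall's problems are recorded in \cite{TS}. For groups, the conciseness problem has a negative answer, due to Ivanov \cite{Iv}. Its restriction to residually finite groups is a long-standing problem; see \cite{AS}. Corollary \ref{rings} says that Ivanov's phenomenon does not occur in Lie rings.

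The study of these problems for algebras begins with Stewart \cite{St}. He proved that over an infinite field $\Sp_L(w)$ is invariant under derivations, and hence is an ideal \cite[Theorem 3.1 and Corollary 3.2]{St}. His argument extends to finite fields that are large compared with the degree of $w$. Jespers, Riley and Shahada \cite{JRS}, whose notation we adopt, use this invariance to solve the associative form of Problem A under such a restriction on the field. We know of no earlier solution of Problem A for arbitrary finite fields or for Lie rings. The one deep result we need is Zelmanov's theorem on Lie algebras with a polynomial identity \cite{Ze}.

\section{Proofs for verbal subalgebras}

Let $w$ have degree at most $D$, and write $w=w_1+\cdots+w_D$, where $w_d$ is homogeneous of total degree $d$. Fix an expression for $w_d$ as a combination of Lie monomials. Given tuples $a^1,\ldots,a^d\in L^k$, evaluate the $i$th letter of each monomial on $a^i$. This defines a multilinear map $m_d\colon (L^k)^d\to L$ such that $w_d(a)=m_d(a,\ldots,a)$ and
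\begin{equation}\label{leibniz}
\delta\, m_d(a^1,\ldots,a^d)=\sum_{i=1}^d m_d(a^1,\ldots,\delta a^i,\ldots,a^d)
\end{equation}
for every derivation $\delta$.

We first record what the linearization argument of \cite{St} and \cite[Section 2]{JRS} gives over an arbitrary ring.

\begin{lem}\label{vandermonde}
\begin{enumerate}
\item There is an integer $e\ge1$, depending only on $D$, such that $e\,\Id_L(w)\subseteq\Sp_L(w)$.
\item If $w$ has finitely many values in $L$, then each has finite additive order.
\end{enumerate}
\end{lem}

\begin{proof}
We have $w(na)=\sum_d n^dw_d(a)$ for $n\in\Z$. Taking $n=1,\ldots,D$ gives $e_0w_d(a)\in\Sp_L(w)$, where $e_0=|\det(n^d)|\ne0$. Let $S'$ be the span of all the elements
$$\sum_{\pi\in \mathrm{Sym}(d)}m_d(a^{\pi(1)},\ldots,a^{\pi(d)})
=\sum_{Z\subseteq\{1,\ldots,d\}}(-1)^{d-|Z|}\,w_d\Bigl(\sum_{i\in Z}a^i\Bigr),\qquad d\le D.$$
By \eqref{leibniz}, $S'$ is an ideal. Taking all $a^i$ equal on the left shows that $D!\,\Sp_L(w)\subseteq S'$, and hence $D!\,\Id_L(w)\subseteq S'$. The right side shows that $e_0S'\subseteq\Sp_L(w)$. So $e=e_0D!$ satisfies (1).

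In (2), the value $w(na)$ is the same for $D+1$ distinct integers $n$. Their Vandermonde determinant then annihilates every $w_d(a)$.
\end{proof}

For $\psi\in\Z[T]$ and commuting indeterminates $t_1,\ldots,t_d$, put
$$\nu_d(\psi)=\psi(t_1)\cdots\psi(t_d),\qquad \sigma_d=t_1+\cdots+t_d.$$
Note that $\nu_d(1)=1$ and $\nu_d(\psi\psi')=\nu_d(\psi)\nu_d(\psi')$.

\begin{lem}\label{integral}
The ring $\Z[t_1,\ldots,t_d]$ is integral over the subring generated by the elements $\nu_d(\psi)$.
\end{lem}

\begin{proof}
By \cite[Corollary 5.22]{AM}, it is enough to show that a valuation ring $O$ of $\mathbb Q(t_1,\ldots,t_d)$ containing every $\nu_d(\psi)$ contains every $t_i$. Suppose that it does not.

Put $\psi_1=T$ and $\psi_{j+1}=1+\psi_1\cdots\psi_j$. These polynomials are monic, nonconstant and pairwise comaximal in $\Z[T]$. So for each $t_i\in O$, at most one of the elements $\psi_j(t_i)$ is a nonunit of $O$. There are at most $d-1$ such indices $i$. Hence some $j\le d$ makes $\psi_j(t_i)$ a unit for all of them. For $t_i\notin O$, the element $\psi_j(t_i)$ has negative valuation. Therefore $\nu_d(\psi_j)\notin O$, a contradiction.
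\end{proof}

Let $R$ be the polynomial ring over $\Z$ in an indeterminate $X$ and indeterminates $Y_\psi$, one for each $\psi\in\Z[T]$.

\begin{proof}[Proof of Proposition \ref{CH}]
By Lemma \ref{integral}, for each $d\le D$ there is an element of $R$, monic in $X$, that vanishes under the substitution $X\mapsto\sigma_d$, $Y_\psi\mapsto\nu_d(\psi)$. The product of these $D$ elements is monic in $X$, of degree $N$ say, and vanishes under all $D$ substitutions. A monomial in the $Y_\psi$ is sent to $\nu_d$ of the corresponding product of polynomials, and that product does not depend on $d$. We thus obtain one list of triples $(c_r,j_r,\psi_r)$, with $j_r<N$, such that
\begin{equation}\label{monic}
\sigma_d^N=\sum_r c_r\,\sigma_d^{j_r}\nu_d(\psi_r)\qquad(1\le d\le D).
\end{equation}

Given $a$ and $\delta$, define an additive map $\Phi_d\colon\Z[t_1,\ldots,t_d]\to L$ by
$$\Phi_d(t_1^{n_1}\cdots t_d^{n_d})=m_d(\delta^{n_1}a,\ldots,\delta^{n_d}a).$$
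Multilinearity and \eqref{leibniz} give $\Phi_d(\sigma_d^j\nu_d(\psi))=\delta^jw_d(\psi(\delta)a)$. Apply $\Phi_d$ to \eqref{monic} and sum over $d$.
\end{proof}

The next step rests on the following theorem.

\begin{thm}[Zelmanov {\cite[Theorem 1.1]{Ze}}]\label{zelmanov}
Suppose that a Lie algebra over a field satisfies a nonzero polynomial identity and is generated by a finite set $Y$. If every commutator in elements of $Y$, including those of length one, is ad-nilpotent, then the algebra is nilpotent.
\end{thm}

A {\em $p$-polynomial} is a polynomial of the form $\sum_i c_iT^{p^i}$. In characteristic $p$, a $p$-polynomial in a derivation is again a derivation. This classical device is also combined with Theorem \ref{zelmanov} in \cite{BP}, in the study of locally finite derivations.

\begin{lem}\label{ppoly}
Let $p$ be a prime with $pK=0$. Every monic $\chi\in K[T]$ of degree $n$ divides a monic $p$-polynomial of degree $p^n$.
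\end{lem}

\begin{proof}
Over $\F_p[\xi_1,\ldots,\xi_n]$, the polynomial $\prod_{c\in\F_p^n}(T-\sum_i c_i\xi_i)$ is a $p$-polynomial, because its roots are distinct and form an additive group. It is divisible by $\prod_i(T-\xi_i)$, and both it and the quotient are symmetric in the $\xi_i$. Now specialize the elementary symmetric functions so that $\prod_i(T-\xi_i)$ becomes $\chi$.
\end{proof}

\begin{prop}\label{kurosh}
Let $p$ be a prime with $pK=0$, and let $H$ be a Lie $K$-algebra generated by a finite set $Y$. Suppose that there is an $n$ such that, for every $h\in H$, some monic $\chi\in K[T]$ of degree $n$ satisfies $\chi(\ad h)Y=0$. Then $H$ is a finitely generated $K$-module.
\end{prop}

\begin{proof}
Put $r=p^n$. Given $h$, let $P$ be a monic $p$-polynomial of degree $r$ divisible by $\chi$. The derivation $P(\ad h)$ kills $Y$, so it is zero. Thus
\begin{equation}\label{algebraic}
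(\ad h)^r\in\sum_{i<r}K(\ad h)^i\qquad\text{for all }h\in H.
\end{equation}

Write $z_i=(\ad x)^iz$ and consider the Lie polynomial
$$g(x,y,z)=\sum_{\pi}\sgn(\pi)\,(\ad z_{\pi(0)})\cdots(\ad z_{\pi(r)})\,y,$$
where $\pi$ runs over the permutations of $\{0,\ldots,r\}$. It is alternating in $z_0,\ldots,z_r$, so it vanishes on $H$ by \eqref{algebraic}. In the free associative ring, the terms of $g$ ending in $y$ are $\sum_\pi\sgn(\pi)z_{\pi(0)}\cdots z_{\pi(r)}y$. In the lexicographic order with $x>z$, the leading word of $z_i$ is $x^iz$, so these products have distinct leading words. Hence some word occurs in $g$ with coefficient $\pm1$. The same is then true of the full linearization $\tilde g$ of the multihomogeneous polynomial $g$. So $\tilde g$ is a multilinear identity of $H$ that is nonzero over every field.

Let $H_i$ be the span of the commutators of length at most $i$ in $Y$, with $H_0=0$. Form the graded Lie algebra $G=\bigoplus_{i\ge1}G_i$, where $G_i=H_i/H_{i-1}$. It is generated by the image of $Y$, each $G_i$ is a finitely generated module, and $G_{i+1}=[G_i,G_1]$. Being multilinear, $\tilde g$ is an identity of $G$. If $h\in H_l$, then \eqref{algebraic} gives $(\ad h)^rH_i\subseteq H_{i+(r-1)l}$. So every homogeneous element of $G$ is ad-nilpotent.

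Let $\mathfrak m$ be a maximal ideal of $K$. By Theorem \ref{zelmanov}, $G/\mathfrak mG$ is nilpotent, so $G_i=\mathfrak mG_i$ for some $i$. By Nakayama's lemma, the annihilator of this $G_i$ is not contained in $\mathfrak m$. The annihilators of the $G_i$ form an ascending chain, and we have shown that their union lies in no maximal ideal. Hence $G_i=0$ for all large $i$, and $H=H_i$ for some $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y$ be a set of $m$ generators of the module $S=\Sp_L(w)$, and put $H=\Al_L(w)$. For $h\in H$, Proposition \ref{CH} shows that $\sum_{j<N}(\ad h)^jS$ is an $\ad h$-invariant module with $mN$ generators. By the Cayley--Hamilton theorem, it is killed by a monic polynomial in $\ad h$ of degree $mN$.

For each prime $p$, Proposition \ref{kurosh} therefore applies to $H/pH$ over $K/pK$, and $H/pH$ is a finitely generated module. For every integer $c\ge1$, the module $cH/pcH$ is a quotient of $H/pH$. So $H/eH$ is finitely generated, where $e$ is as in Lemma \ref{vandermonde}. Since $eH\subseteq S\subseteq H$, the module $H$ is finitely generated.
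\end{proof}

\begin{proof}[Proof of Corollary \ref{rings}]
By Lemma \ref{vandermonde}(2), the group $\Sp_L(w)$ is finite. Its exponent annihilates $\Al_L(w)$, which is a finitely generated abelian group by Theorem \ref{main}. So $\Al_L(w)$ is finite.

The bound follows by the ultraproduct argument used for groups in \cite{FM}. Suppose that $w$ has at most $m$ values in each of $L_1,L_2,\ldots$ and that $|\Al_{L_i}(w)|\ge i$. It has at most $m$ values in a nonprincipal ultraproduct of the $L_i$, and these generate a subring of some finite order $c$. The existence of a subring of order $c$ containing all values of $w$ is a first-order property. It therefore holds in infinitely many $L_i$, a contradiction.
\end{proof}

\section{Verbal ideals and uniformly algebraic elements}

A verbal subgroup is automatically normal, so Hall's problem has a second Lie version.

\begin{probB}
Let $K$ be $\Z$ or a finite field. If $w$ takes finitely many values in $L$, must $\Id_L(w)$ be finite?
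\end{probB}

The answer is no, as Section 4 will show. Here we prove what remains true.

\begin{thm}\label{ideal}
Let $K$ be $\Z$ or a finite field, and suppose that $w$ takes finitely many values in $L$.
\begin{enumerate}
\item Every finite subset of $\Id_L(w)$ generates a finite subalgebra.
\item If $L$ is finitely generated and soluble, then $\Id_L(w)$ is finite.
\end{enumerate}
\end{thm}

\begin{defi}
Let $M$ be a module over a Lie ring $L$. An element $v\in M$ is {\em uniformly algebraic} if there is a monic $\chi\in\Z[T]$ such that $\chi(\lambda)v=0$ for all $\lambda\in L$.
\end{defi}

We shall show that these elements form a submodule. This means isolating the part of $\chi(\lambda+y)v$ that is linear in $y$, which scalars alone cannot do. The following lemma lets us use polynomials in $\ad\lambda$ instead.

\begin{lem}\label{digits}
Let $d\ge2$, and let $\tau,\tau_1,\ldots,\tau_d\in\overline{\F}_p$ satisfy
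$$\psi(\tau)=\psi(\tau_1)\cdots\psi(\tau_d)\qquad\text{for all }\psi\in\Z[T].$$
Then $p$ divides $2^d-2$, and $\tau_i^{p^{c_i}}=\tau$ for some integers $c_i$ with $1\le c_i\le d-1$.
\end{lem}

\begin{proof}
The first claim is the case $\psi=2$. Let $\F_p(\tau)$ have $q=p^r$ elements. Taking for $\psi$ a lift of the minimal polynomial of $\tau_i$ shows that $\tau_i=\tau^{p^{e_i}}$ with $0\le e_i<r$. Then $\psi(\tau_i)=\psi(\tau)^{p^{e_i}}$. As $\psi(\tau)$ ranges over all of $\F_q$, we get
$$p^{e_1}+\cdots+p^{e_d}\equiv1\pmod{q-1}.$$

Whenever $p$ terms of this sum have the same exponent $e$, merge them into one term with exponent $e+1$, reduced modulo $r$. This preserves the congruence. After at most $d-1$ merges, no exponent occurs $p$ times. The sum then lies between $1$ and $q-1$, so it equals $1$. Thus only one term is left, and its exponent is $0$.

Let $c_i$ be the number of merges in which the $i$th original term has been involved. Since $d\ge2$, we have $1\le c_i\le d-1$. Also $e_i+c_i\equiv0\pmod r$, which gives $\tau_i^{p^{c_i}}=\tau$.
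\end{proof}

\begin{prop}\label{submodule}
Every monic $\chi\in\Z[T]$ has a monic multiple $\chi^*\in\Z[T]$ with the following property. If $M$ is a module over a Lie ring $L$, and $v\in M$ satisfies $\chi(\lambda)v=0$ for all $\lambda\in L$, then $\chi^*(\lambda)(yv)=0$ for all $\lambda,y\in L$. Consequently, the uniformly algebraic elements of $M$ form a submodule.
\end{prop}

\begin{proof}
We may assume that $n=\deg\chi\ge1$. For $1\le d\le n$, put
$$B_d=\Z[s,t_1,\ldots,t_d]/(\chi(s)),$$
and define $\theta_d\colon R\to B_d$ by $X\mapsto s+\sigma_d$ and $Y_\psi\mapsto\nu_d(\psi)$. The map $\theta_1$ is onto. By Lemma \ref{integral}, each $B_d$ is integral over $\theta_d(R)$. Let $\mathfrak b$ be the product of the ideals $\ker\theta_d$ for $2\le d\le n$, with $\mathfrak b=R$ if $n=1$. Then $\mathfrak c=\theta_1(\mathfrak b)$ is an ideal of $B_1$.

We claim that $B_1/\mathfrak c$ is finite. A finitely generated commutative ring is noetherian and Jacobson, and its residue fields at maximal ideals are finite. So it is enough to show that there are only finitely many pairs $(p,\alpha)$ in which $\alpha\colon B_1\to\overline{\F}_p$ is a homomorphism killing $\mathfrak c$.

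For such an $\alpha$, the prime ideal $\ker(\alpha\theta_1)$ contains $\ker\theta_d$ for some $d\ge2$. By integrality, there is a homomorphism $\beta\colon B_d\to\overline{\F}_p$ with $\beta\theta_d=\alpha\theta_1$. Evaluating on the $Y_\psi$, we see that Lemma \ref{digits} applies to $\tau=\alpha(t_1)$ and $\tau_i=\beta(t_i)$. This leaves finitely many primes $p$. Evaluating on $X$ gives $\alpha(s)+\tau=\beta(s)+\sum_i\tau_i$, and hence
$$\tau^{p^d}-\sum_{i=1}^d\tau^{p^{d-c_i}}=\bigl(\beta(s)-\alpha(s)\bigr)^{p^d}.$$
Here $\alpha(s)$ and $\beta(s)$ are roots of $\chi$, and $1\le c_i<d\le n$. So $\tau$ is a root of one of finitely many monic polynomials. This proves the claim.

By the claim, there is a monic $g\in\Z[T]$ with $g(s+t_1)\in\mathfrak c$. Put $\chi^*=\chi g$. It depends only on $\chi$.

Now fix $\lambda,y\in L$ and write $\delta=\ad\lambda$. Since $\chi(\lambda)v=0$, there are additive maps $\Phi_d\colon B_d\to M$ given by
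$$\Phi_d(s^it_1^{j_1}\cdots t_d^{j_d})=(\delta^{j_d}y)\cdots(\delta^{j_1}y)\,\lambda^iv.$$
They satisfy $\lambda\Phi_d(b)=\Phi_d((s+\sigma_d)b)$, and $y\Phi_{d-1}(b)=\Phi_d(b)$ for $b\in B_{d-1}$. Expanding according to the degree in $y$ therefore gives
$$0=\chi(\lambda+y)v=\sum_{d=1}^n\Phi_d(\rho_d),$$
where the $\rho_d\in B_d$ depend only on $\chi$. The word $\lambda^iy\lambda^j$ contributes $(s+t_1)^is^j$ to $\rho_1$, so
$$t_1\rho_1=\chi(s+t_1)-\chi(s)=\chi(s+t_1)\quad\text{in }B_1.$$

Replacing $y$ by $\psi(\delta)y$ replaces $\Phi_d(b)$ by $\Phi_d(b\,\nu_d(\psi))$. Making this replacement, applying powers of $\lambda$ and taking integer combinations, we obtain
$$\sum_{d=1}^n\Phi_d\bigl(\rho_d\,\theta_d(u)\bigr)=0\qquad\text{for all }u\in R.$$
For $u\in\mathfrak b$, only the first summand survives. Hence $\Phi_1(\rho_1\mathfrak c)=0$, and
$$\chi^*(\lambda)(yv)=\Phi_1\bigl(\chi(s+t_1)g(s+t_1)\bigr)=\Phi_1\bigl(\rho_1t_1g(s+t_1)\bigr)=0.$$

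Finally, a sum or difference of two uniformly algebraic elements is killed by the product of their polynomials.
\end{proof}

The second part of Theorem \ref{ideal} needs one more result. We write $U$ for the universal enveloping algebra of $\g$.

\begin{prop}\label{soluble}
Let $\g$ be a finitely generated soluble Lie algebra over $\F_p$. A $\g$-module $M$ generated by finitely many uniformly algebraic elements is finite.
\end{prop}

\begin{proof}
By Proposition \ref{submodule}, every element of $M$ is uniformly algebraic. We use induction on the derived length of $\g$, the case $\g=0$ being clear. Let $\mathfrak a$ be the last nonzero term of the derived series.

Suppose first that every product of $c$ elements of $\mathfrak a$ acts as zero on $M$, and use induction on $c$. The module $M/\mathfrak aM$ is finite, because it is a module over $\g/\mathfrak a$. A finite-dimensional module over a finitely generated algebra is finitely presented, so $\mathfrak aM$ is finitely generated. It is killed by all products of $c-1$ elements of $\mathfrak a$, so it is finite. This settles the special case.

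In general we may assume that $M=Uv$. By Proposition \ref{submodule} and Lemma \ref{ppoly}, there is a monic $p$-polynomial $P\in\F_p[T]$ such that $P(\lambda)$ kills $v$ and $yv$ for all $\lambda,y\in\g$. As operators on $M$, we have $[P(\lambda),y]=P(\ad\lambda)y$. Hence
\begin{equation}\label{coadjoint}
\bigl(P(\ad\lambda)y\bigr)v=0\qquad(\lambda,y\in\g).
\end{equation}

Make $\Hom_{\F_p}(\g,M)$ a $\g$-module by setting $(\lambda\phi)(y)=-\phi([\lambda,y])$, and let $f$ be the map $y\mapsto yv$. Since $P(-T)=-P(T)$, equation \eqref{coadjoint} says that $f$ is uniformly algebraic. Since $[\mathfrak a,[\mathfrak a,\g]]=0$, the special case shows that $Uf$ is finite.

Let $\mathfrak n$ be the intersection of the kernels of the maps in $Uf$. It is an ideal of $\g$ that kills $v$, so it kills $M$. If $u\in U$ annihilates $Uf$, then the antipode of $u$ maps $\g$ into $\mathfrak n$ under the adjoint action. So $U$ acts on the finitely generated module $\g/\mathfrak n$ through a finite algebra, and $\g/\mathfrak n$ is finite.

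Let $\lambda_1,\ldots,\lambda_m$ be a basis of $\g/\mathfrak n$. By the Poincar\'e--Birkhoff--Witt theorem, $M$ is spanned by the elements $\lambda_1^{i_1}\cdots\lambda_m^{i_m}v$. Each $\lambda_j$ acts locally finitely, so $M$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ideal}]
The module $S=\Sp_L(w)$ is finite by Lemma \ref{vandermonde}(2), and its exponent annihilates $I=\Id_L(w)$. Put $c=|S|^N$. By Proposition \ref{CH}, for each $\lambda\in L$ the set $S$ lies in an $\ad\lambda$-invariant set with at most $c$ elements. So $(\ad\lambda)^{c+c!}$ and $(\ad\lambda)^c$ agree on $S$. Thus $S$ consists of uniformly algebraic elements of the adjoint module. By Proposition \ref{submodule}, so does $I$.

We use the fact that an abelian group $C$ of finite exponent is finite if $C/pC$ is finite for every prime $p$.

For (1), let $Y\subseteq I$ be finite, and let $H$ be the subring it generates. A single monic $\chi\in\Z[T]$ satisfies $\chi(\ad h)Y=0$ for all $h\in H$. By Proposition \ref{kurosh} over $\F_p$, each $H/pH$ is finite. Hence $H$ is finite, and so is its $K$-span.

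For (2), note that $L$ is finitely generated as a Lie ring. Each $I/pI$ is generated as an $L/pL$-module by the image of $S$, so it is finite by Proposition \ref{soluble}. Hence $I$ is finite.
\end{proof}

\section{Marginal ideals and an infinite verbal ideal}

Hall also asked whether a verbal subgroup must be finite when the corresponding marginal subgroup has finite index. Call an ideal $\kk$ of $L$ {\em marginal} for $w$ if $w(a+b)=w(a)$ for all $a\in L^k$ and $b\in\kk^k$.

\begin{probC}
Let $K$ be a field. If $L$ has a marginal ideal of finite codimension, must $\Id_L(w)$ be finite-dimensional?
\end{probC}

Over infinite fields the answer is yes, by Stewart \cite{St}. One construction shows that Problems B and C both have negative answers over every finite field. Taking a prime field, it also answers Problem B for Lie rings.

\begin{thm}\label{example}
Let $K=\F_q$ and $Q=q^2$. Put $c_i=[x_{2i-1},x_{2i}]$ for $1\le i\le4$, and let
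$$w=\bigl((\ad c_1)(\ad c_2)^Q-(\ad c_1)^Q(\ad c_2)\bigr)[c_3,c_4].$$
There is a residually finite Lie $K$-algebra $L$, soluble of derived length three, such that $\dim\Sp_L(w)\le2$ and $L$ has a marginal ideal of finite codimension, but $\Id_L(w)$ is infinite-dimensional.
\end{thm}

\begin{proof}
We first build a finite algebra in which a marginal ideal fails to centralize a value of $w$.

Let $V=Kx+Ky+Kz$ be the space of linear forms in $K[x,y,z]$. The Moore determinant
$$\mu(v,v')=v\,v'^{\,Q}-v^Qv'$$
is $K$-bilinear and alternating on $V$. Let $J$ be the graded ideal spanned by all monomials of degree greater than $Q+2$, together with the following forms of degree $Q+2$:
\begin{gather}
u\,\mu(v,z)\qquad(u,v\in\{x,y\}),\label{binomials}\\
x^Qz^2,\quad y^Qz^2,\quad xz^{Q+1},\quad yz^{Q+1},\quad z^{Q+2}.\label{monomials}
\end{gather}
We need three properties of $J$.

\smallskip
(a) {\em The ideal $J$ is invariant under the derivation $\partial=z\,\partial/\partial y$.} The span of \eqref{monomials} is invariant. For $u,v\in\{x,y\}$, it contains
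$$\partial\bigl(u\mu(v,z)\bigr)=(\partial u)vz^Q+u(\partial v)z^Q-(\partial u)v^Qz.$$

(b) {\em For $u,v,v'\in V$, the class of $u\mu(v,v')$ modulo $J$ depends only on $u,v,v'$ modulo $Kz$.} By trilinearity and alternation, this follows from \eqref{binomials} and the equations
$$z\mu(v,z)=vz^{Q+1}-v^Qz^2,\qquad z\mu(x,y)=y\mu(x,z)-x\mu(y,z).$$

(c) {\em The monomial $x^{Q+1}z$ is not in $J$.} Since $Q\ge4$, the sum of the coefficients of $x^{Q+1}z$ and $x^2z^Q$ vanishes on each spanning element of $J$.

\smallskip
Put $A=K[x,y,z]/J$, and let $A_+$ be its part of positive degree. Let $m_v$ denote multiplication by $v\in V$ on $A$, and let $E$ act on the component of degree $d$ as the scalar $d+1$. The operators $m_v$ commute with each other, and
$$[E,m_v]=m_v,\qquad[\partial,m_v]=m_{\partial v},\qquad[E,\partial]=0.$$
So the $m_v$, $\partial$ and $E$ span a Lie algebra $\g$ of operators on $A$. Let $\h=A\rtimes\g$, with $A$ an abelian ideal. This is a finite Lie algebra of derived length three, and
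$$\kk=A_++Km_z+K\partial$$
is an ideal of it.

Under any substitution in $\h$, the commutator $c_i$ takes a value $m_{v_i}+r_i$ with $v_i\in V$ and $r_i\in A$. Let $\alpha_i$ be the constant term of $r_i$. Then $[c_3,c_4]=v_3r_4-v_4r_3$ lies in $A_+$, and $\ad c_i$ acts on $A$ as multiplication by $v_i$. Since $A$ vanishes in degrees above $Q+2$, the value of $w$ is
\begin{equation}\label{value}
(\alpha_4v_3-\alpha_3v_4)\,\mu(v_1,v_2).
\end{equation}
Changing the arguments by elements of $\kk$ changes neither the $\alpha_i$ nor the $v_i$ modulo $Kz$. By (b), the ideal $\kk$ is marginal, and all values of $w$ lie in the span of $x\mu(x,y)$ and $y\mu(x,y)$.

Take $c_1=c_3=[E,m_x]$, $c_2=[E,m_y]$ and $c_4=[E,1]$, where $1\in A$. Then \eqref{value} gives the value $c=x\mu(x,y)=x^2y^Q-x^{Q+1}y$. By (c),
$$[\partial,c]=-x^{Q+1}z\ne0,$$
although $\partial\in\kk$.

Now let $L$ be the subalgebra of $\h^{\mathbb N}$ spanned by the constant sequences and the direct sum $\bigoplus_{\mathbb N}\kk$. It is residually finite and has derived length three. The ideal $\bigoplus_{\mathbb N}\kk$ is marginal and has finite codimension. The values of $w$ in $L$ are therefore the constant sequences formed from its values in $\h$, and $\dim\Sp_L(w)\le2$.

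Let $\partial_i\in L$ have $\partial$ in position $i$ and zero elsewhere. The bracket of $\partial_i$ with the value $(c,c,\ldots)$ is nonzero in position $i$ and only there. So $\Id_L(w)$ is infinite-dimensional.
\end{proof}

The derived length in Theorem \ref{example} cannot be lowered. In a metabelian Lie algebra, a Lie monomial with two entries in $[L,L]$ vanishes. Hence $[h,w(a)]=w(a+(\ad h)a)-w(a)$, and $\Sp_L(w)$ is already an ideal. By Theorem \ref{ideal}(2), no soluble example is finitely generated. We have not decided whether solubility can be removed from that statement.

\end{document}
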